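# Averaged heat kernel bounds for the two-dimensional uniform spanning tree via negative association

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two-sided estimates of Barlow, Croydon and Kumagai for the averaged heat kernel of the two-dimensional uniform spanning tree. The argument is based on negative association. It produces the same off-diagonal exponent, $4/9$, in both bounds, as those authors conjectured. We also use the same tools to recover, and in one respect correct, their theorem on log-logarithmic volume fluctuations.

## 1 Introduction

The uniform spanning tree (UST) of $\mathbb Z^2$, which we denote by $\mathcal U$, was constructed by Pemantle [Pem] as the local limit of uniform spanning trees of boxes. It is a one-ended tree, and its branches are loop-erased random walks [Wil]. Barlow and Masson [BM] estimated its volume growth and found the exponents of the random walk on it. Barlow, Croydon and Kumagai then studied scaling limits [BCK17], and obtained off-diagonal bounds for the averaged heat kernel [BCK21]. Our purpose is to give a simpler proof of these last bounds.

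We first fix some notation. The law of $\mathcal U$ is $\mathbf P$, with expectation $\mathbf E$. We write $\gamma(x,y)$ for the path in $\mathcal U$ from $x$ to $y$, $d(x,y)$ for its length, and $B(x,r)=\{y:d(x,y)\le r\}$. The Euclidean and $\ell_\infty$ norms are $|\cdot|$ and $\|\cdot\|$. We set $Q(x,r)=\{y\in\mathbb Z^2:\|y-x\|\le r\}$, and diameters are taken with respect to $\|\cdot\|$. The relevant exponents are
$$\kappa=\tfrac54,\qquad d_f=\tfrac2\kappa=\tfrac85,\qquad d_w=1+d_f=\tfrac{13}5,\qquad \beta=\kappa d_w=2+\kappa=\tfrac{13}4 .$$
Note that $d_f/d_w=2/\beta$.

Given $\mathcal U$, let $X$ be the simple random walk on $\mathcal U$, with laws $P_x$ and hitting times $\tau_y=\min\{n\ge0:X_n=y\}$. With $\mu_y\in\{1,2,3,4\}$ the degree of $y$ in $\mathcal U$, the heat kernel and its smoothed version are
$$p_n(x,y)=\frac{P_x(X_n=y)}{\mu_y},\qquad \tilde p_n=\frac{p_n+p_{n+1}}2 .$$

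**Theorem 1.1.** *There exist $c_1,\dots,c_4\in(0,\infty)$ such that, for all $x=(x_1,x_2)\in\mathbb Z^2$ and $n\ge 1\vee(|x_1|+|x_2|)$,*
$$c_1n^{-d_f/d_w}e^{-c_2\Phi}\le \mathbf E\,\tilde p_n(0,x)\le c_3n^{-d_f/d_w}e^{-c_4\Phi},\qquad \Phi:=\Big(\frac{|x|^{\beta}}n\Big)^{1/(\beta-1)} .$$

This is [BCK21, Theorem 1.4] with $\theta_1=\theta_2=32/45$. (The constant $c_1$ is announced in that statement, but missing from its display.) The upper bound was proved there with a smaller exponent, and the present form was conjectured in [BCK21, Remark 1.5]. An analogue for the walk on a high-dimensional loop-erased path is given in [CSW].

The lower bound in [BCK21] has three stages: a short path from $0$ to $x$ is forced into the tree, volume and resistance estimates are developed for the UST conditioned on that path, and near-diagonal bounds are chained along it. We keep a crude version of the first stage, and replace the others by two observations.

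- The chance that the walk runs quickly along a path is bounded below in terms of the length of the path and a single capacity.
- Capacity is an increasing function of the edges. By negative association, the presence of the path can only decrease its mean.

For the upper bound, we note that a box is irregular only if one of two local monotone events occurs. Negative association then permits a Peierls argument, and this yields the sharp exponent. We use no result from [BCK21], and our only quantitative inputs are the one-point estimates of [BM]. Negative association, and the stochastic domination it implies, have been used before to control conditioned spanning trees in high dimensions, see [ANS, Hut].

The other principal result of [BCK21] concerns the volume $V(r)=|B(0,r)|$, which is within a factor of four of $\mu(B(0,r))$.

**Theorem 1.2.** *Almost surely,*
$$\limsup_{r\to\infty}\frac{V(r)}{r^{d_f}(\log\log r)^{1/3}}>0,\qquad 0<\liminf_{r\to\infty}\frac{(\log\log r)^{3/5}\,V(r)}{r^{d_f}}<\infty .$$

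**Remark 1.3.** The first statement implies the first half of [BCK21, Theorem 1.1], which says that the limsup is infinite when $1/3$ is replaced by $1/5$. The second half of that theorem asserts that the above liminf is zero. The construction given there shows that it is finite, and so zero for every exponent less than $3/5$. Theorem 1.2 shows that the assertion fails at $3/5$ itself.

Section 2 contains the estimates on the unconditioned tree, and Section 3 the construction of short paths. Theorem 1.1 is proved in Section 4. Section 5, which is not needed for Theorem 1.1, proves Theorem 1.2. Constants $c,C$ may change from line to line, and $m$ is always a positive integer.

## 2 Volume and resistance estimates on the UST

In this section we recall three known facts, and deduce from them a Peierls estimate and a capacity bound.

**Wilson's algorithm** ([Wil], [BLPS, Section 5]). Let $T$ be a finite tree in $\mathbb Z^2$. Conditionally on $T\subseteq\mathcal U$, the path in $\mathcal U$ from $y$ to $T$ is distributed as the loop erasure of a simple random walk on $\mathbb Z^2$ run from $y$ until it hits $T$. For finite $A$, we write $\mathcal U(A)$ for the smallest subtree of $\mathcal U$ containing $A$. If $T$ is a possible value of $\mathcal U(A)$, then $\{\mathcal U(A)=T\}=\{T\subseteq\mathcal U\}$.

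**Negative association** ([FM], [Lyo, Theorem 6.5]). Let $F_1,\dots,F_k$ be non-negative functions of the edge set that depend on disjoint finite sets of edges. If they are all increasing, or all decreasing, then
$$\mathbf E\prod_iF_i(\mathcal U)\le\prod_i\mathbf EF_i(\mathcal U).\tag{NA}$$
This holds on finite graphs, and passes to the local limit.

**One-point estimates** ([BM, Theorems 1.1 and 1.2] with the growth estimate of [Law]; see [BCK17, Theorem 2.1] for this formulation). For $r,\lambda\ge1$,
$$\mathbf P\big(B(0,r^\kappa/\lambda)\not\subseteq\{|z|\le r\}\big)\le Ce^{-c\lambda^{2/3}},\qquad \mathbf P\big(|B(0,r)|\le r^{d_f}/\lambda\big)\le Ce^{-c\lambda^{1/9}},$$
$$\mathbf P\big(\{z\in\mathbb Z^2:|z|\le r\}\not\subseteq B(0,\lambda r^\kappa)\big)\le C\lambda^{-1/5}.$$
We need only the following consequences. For all $p\ge 1$ and $r,\lambda>0$,
$$\mathbf P\big(\operatorname{diam}B(y,r)\ge\lambda r^{1/\kappa}\big)+\mathbf P\big(|B(y,r)|\le r^{d_f}/\lambda\big)\le C_p\lambda^{-p},\tag{2.1}$$
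$$\mathbf P\big(Q(y,m)\not\subseteq B(y,\lambda m^\kappa)\big)\le C\lambda^{-1/5}.\tag{2.2}$$
(If $r<1\le\lambda$, both events in (2.1) are empty.)

Our first step is to make (2.1) uniform over a box. Related estimates are proved in [BCK17, Section 2]. We use instead a dyadic counting argument of the kind applied in high dimensions in [ANS].

**Definition 2.1.** Let $\varepsilon\in(0,1]$ and $r=\varepsilon m^\kappa$. A vertex $y$ is *$(m,\varepsilon)$-good* if every $z\in Q(y,2m)$ satisfies
$$|B(z,r)|\ge\varepsilon^2m^2,\qquad \operatorname{diam}B(z,5r)<m .$$

**Lemma 2.2.** *The probability that $y$ is not $(m,\varepsilon)$-good is at most $C\varepsilon^6$.*

*Proof.* Take $y=0$. For $\delta\in(0,1]$, put $r_\delta=\delta m^\kappa$. Let $W_\delta$ be the set of $w$ such that $B(w,r_\delta)$ meets $Q(0,2m)$ and
$$|B(w,r_\delta)|<4\delta^2m^2\quad\text{or}\quad\operatorname{diam}B(w,6r_\delta)\ge m .$$
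Since $\delta^2m^2=\delta^{2/5}r_\delta^{d_f}$ and $m=\delta^{-4/5}r_\delta^{1/\kappa}$, (2.1) gives $\mathbf P(w\in W_\delta)\le C\delta^8$. If $\|w\|>3m$, then $w\in W_\delta$ requires $\operatorname{diam}B(w,r_\delta)\ge\|w\|/3$, which has probability at most $C\delta^8(m/\|w\|)^{10}$. Hence $\mathbf E|W_\delta|\le C\delta^8m^2$. By Markov's inequality, outside an event of probability $C\varepsilon^6$,
$$|W_\delta|<\delta^2m^2\qquad\text{for all }\delta\in\{\varepsilon,\varepsilon/2,\varepsilon/4,\dots\}.\tag{2.3}$$

Assume (2.3), and fix $z\in Q(0,2m)$. We claim that $|B(z,r_\delta)|\ge\delta^2m^2$ for each of these $\delta$. This is trivial when $\delta m\le1$. Suppose it holds for $\delta$ but fails for $2\delta$. Every $w\in B(z,r_\delta)$ satisfies $z\in B(w,r_\delta)\subseteq B(z,r_{2\delta})$. So $B(z,r_\delta)\subseteq W_\delta$, contradicting (2.3), and the claim follows by induction.

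Similarly, $\operatorname{diam}B(z,5r_\varepsilon)\ge m$ would imply $B(z,r_\varepsilon)\subseteq W_\varepsilon$, which the claim and (2.3) rule out. ∎

Partition $\mathbb Z^2$ into the *$m$-cells* $y+[-2m,2m)^2$, with centres $y\in4m\mathbb Z^2$. The centres fall into four *classes* modulo $8m$, and within a class the boxes $Q(y,3m)$ are disjoint. There are at most $16^n$ connected sets of $n$ cells containing the cell of the origin.

**Proposition 2.3.** *There exists $\varepsilon_0\in(0,e^{-1})$ such that, for $\varepsilon\le\varepsilon_0$ and $m,k\ge1$, the following holds outside an event of probability $\varepsilon^k$. Every path from $0$ that meets at least $16k$ of the $m$-cells contains $2k$ vertices $z$ whose balls $B(z,\varepsilon m^\kappa)$ are disjoint and have at least $\varepsilon^2m^2$ points each.*

*Proof.* Let $r=\varepsilon m^\kappa$, and write $B_y$ for balls in the subgraph of $\mathcal U$ induced on $Q(y,3m)$. Define
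$$E_y^+=\{\operatorname{diam}B_y(z,5r)\ge m\text{ for some }z\in Q(y,2m)\},$$
$$E_y^-=\{|B_y(z,r)|<\varepsilon^2m^2\text{ for some }z\in Q(y,2m)\}.$$
Both events depend only on edges in $Q(y,3m)$. The first is increasing, and the second is decreasing. For $z\in Q(y,2m)$, if either $B_y(z,5r)$ or $B(z,5r)$ has diameter less than $m$, then $B_y(z,s)=B(z,s)$ for all $s\le5r$. Thus $E_y^+\cup E_y^-$ is exactly the event that $y$ is not good.

In each connected set of $16k$ cells containing the cell of the origin, fix $4k$ centres of one class. If fewer than $2k$ of them are good, then $k$ of the events $E^+_y$ occur, or $k$ of the events $E_y^-$ do. By (NA) and Lemma 2.2, the probability that this happens for some such set is at most
$$16^{16k}\cdot2\cdot2^{4k}(C\varepsilon^6)^k,$$
which is less than $\varepsilon^k$ for small $\varepsilon$.

Otherwise, the first $16k$ cells met by the path include $2k$ with good centres $y$ of one class. Choose a vertex $z$ of the path in each. Then $B(z,r)\subseteq Q(y,3m)$, so these balls are disjoint. ∎

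Let $\mathcal E(f)=\sum_{\{w,w'\}\in\mathcal U}(f(w)-f(w'))^2$. For finite sets $D\subseteq D'$, define
$$\operatorname{Cap}(D,D')=\min\{\mathcal E(f):0\le f\le1,\ f=1\text{ on }D,\ f=0\text{ off }D'\}.$$

**Proposition 2.4.** $\mathbf E\operatorname{Cap}(Q(0,m),Q(0,2m))\le Cm^{-\kappa}$.

*Proof.* Let $\varepsilon$ be the largest of $1,\frac12,\frac14,\dots$ for which $0$ is $(m,\varepsilon)$-good. By Lemma 2.2, $\mathbf E\varepsilon^{-5}\le C$. Put $\rho=\lfloor\varepsilon m^\kappa\rfloor$.

Take a maximal set $Z\subseteq Q(0,2m)$ for which the balls $B(z,\rho)$, $z\in Z$, are disjoint. These balls lie in $Q(0,3m)$, so $|Z|\le49\varepsilon^{-2}$. Let $\Gamma$ be the set of edges of the paths $\gamma(z,z')$ with $z,z'\in Z$ and $d(z,z')\le9\rho+1$. Then $|\Gamma|\le C(\rho+1)\varepsilon^{-4}$.

Any $a,b\in Q(0,2m)$ are within intrinsic distance $2\rho$ of points $a',b'\in Z$, and $\gamma(a,b)\subseteq\gamma(a,a')\cup\gamma(a',b')\cup\gamma(b',b)$. Consequently:

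$(*)$ if $a,b\in Q(0,2m)$ and $d(a,b)\le5\rho+1$, then all edges of $\gamma(a,b)$ other than the first $2\rho$ and the last $2\rho$ belong to $\Gamma$.

Since $0$ is good, a self-avoiding path in $\mathcal U$ started in $Q(0,m)$ remains in $Q(0,2m)$ for $5\rho+1$ steps. By $(*)$, it uses at least $\rho+1$ edges of $\Gamma$ before leaving $Q(0,2m)$. Let $g(w)$ be the least number of edges of $\Gamma$ on a path from $Q(0,m)$ to $w$. Then $f=(1-g/(\rho+1))_+$ is admissible, and
$$\mathcal E(f)\le|\Gamma|(\rho+1)^{-2}\le C\varepsilon^{-5}m^{-\kappa}.\qquad∎$$

## 3 Controlling paths

We now force a path into the UST, one branch at a time, following the idea of [BCK21, Section 3]. We need only an upper bound on the length of each branch, and (NA) supplies this.

**Lemma 3.1.** *There exist $K,c_0>0$ such that the following holds. Let $T$ be a finite tree with $\operatorname{diam}T\ge m$ that meets $Q(y,m)$. Conditionally on $T\subseteq\mathcal U$, with probability at least $c_0$ the path from $y$ to $T$ lies in $Q(y,3m)$ and has length at most $Km^\kappa$.*

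*Proof.* The tree $T$ contains a path from some $v\in Q(y,m)$ to a point at distance at least $m/2$ from $v$. With probability at least some constant $2c_0>0$, a simple random walk from $y$ visits $v$, or makes a circuit around $v$ in $Q(v,m/3)$, before leaving $Q(y,3m)$. In either case it hits $T$. By Wilson's algorithm, the path from $y$ to $T$ lies in $Q(y,3m)$ with conditional probability at least $2c_0$.

Let $F$ be the event that $\mathcal U$ contains a self-avoiding path from $y$, of length greater than $Km^\kappa$, that stays in $Q(y,3m)$ and uses no edge of $T$. This event is increasing and does not depend on the edges of $T$. By (NA) and (2.2), for large $K$,
$$\mathbf P(F\mid T\subseteq\mathcal U)\le\mathbf P(F)\le\mathbf P\big(Q(y,3m)\not\subseteq B(y,Km^\kappa)\big)\le c_0.\qquad∎$$

**Proposition 3.2.** *There exist an integer $L\ge3$ and $q_0\in(0,1)$ such that, whenever $N\ge1$ and $y_0,\dots,y_N\in\mathbb Z^2$ satisfy $\|y_i-y_{i-1}\|\le m$,*
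$$\mathbf P\Big(\gamma(y_0,y_N)\subseteq\bigcup_{i=0}^NQ(y_i,Lm),\ \ d(y_0,y_N)\le LNm^\kappa\Big)\ge q_0^N .$$

*Proof.* Let $T_0=\gamma(y_0,y_0+(m,0))$, which has diameter at least $m$. By (2.2) and (2.1), we can choose $K'$, and then $L\ge 3\vee(K+K')$, so that with probability at least $1/2$ this path has length at most $K'm^\kappa$ and lies in $Q(y_0,Lm)$. Attach $y_1,\dots,y_N$ in turn, applying Lemma 3.1 each time. With probability at least $c_0^N/2$, the resulting tree lies in $\bigcup_iQ(y_i,Lm)$ and has at most $LNm^\kappa$ edges. This tree contains $\gamma(y_0,y_N)$. ∎

## 4 Heat kernel bounds

We begin with three inequalities that hold for each realisation of $\mathcal U$. Part (a) is a version of [BK, Theorem 4.1]. Part (c) rests on Moser's logarithmic Caccioppoli inequality, which is also combined with capacity bounds in [Mur].

**Lemma 4.1.** *Let $r>0$ and $\lambda\in(0,1]$.*

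(a) *For $k\ge0$, we have $p_{2k}(y,y)\le4|B(y,r)|^{-1}+2r/(k+1)$.*

(b) *If $B(y,r)\cap B(z,r)=\emptyset$, then $E_ye^{-\lambda\tau_z}\le\frac34+\frac14\exp(-\lambda r|B(y,r)|/2)$.*

(c) *If $f$ is finitely supported and equal to $1$ on $\gamma(y,z)$, then*
$$E_ye^{-\lambda\tau_z}\ge\exp\Big(-\Big[d(y,z)\Big(\mathcal E(f)+8\lambda\sum_wf(w)^2\Big)\Big]^{1/2}\Big).$$

*Proof.* (a) By the spectral theorem, $p_j(y,y)=\int_{[-1,1]}t^j\,\nu(dt)$ for a positive measure $\nu$. Let $u=\tilde p_{2k}(y,\cdot)$. As $\mathcal U$ is bipartite, $u(y)=\frac12p_{2k}(y,y)$. Using $(1-t^2)t^{2k}\le1/(k+1)$,
$$\mathcal E(u)=\tfrac14\int(1-t)(1+t)^2t^{4k}\,\nu(dt)\le\frac{u(y)}{k+1}.$$
Since $\sum_wu(w)\mu_w=1$, some $w\in B(y,r)$ has $u(w)\le|B(y,r)|^{-1}$. Cauchy–Schwarz along $\gamma(y,w)$ gives
$$u(y)\le u(w)+\sqrt{r\mathcal E(u)}\le|B(y,r)|^{-1}+\tfrac12u(y)+\frac r{2(k+1)} .$$

(b) For $w\in B(y,r)$, let $\ell_w$ be the number of visits to $w$ before $\tau_z$, and let $b$ be the branch point of $y,w,z$. Since $b\in B(y,r)$, we have $d(b,z)>r\ge d(b,w)$. The walk is recurrent, so
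$$P_y(\tau_w<\tau_z)=d(b,z)/d(w,z)\ge\tfrac12 .$$
Each excursion from $w$ reaches $z$ with probability $1/(\mu_wd(w,z))\le1/r$. Hence $P_y(\ell_w\ge r/2)\ge1/4$. Writing $v=|B(y,r)|$, the inequality $\tau_z\ge\sum_w\ell_w$ and convexity give $e^{-\lambda\tau_z}\le v^{-1}\sum_we^{-\lambda v\ell_w}$. Now take expectations.

(c) The function $h(w)=E_we^{-\lambda\tau_z}$ is positive, $h(z)=1$, and at every vertex
$$\sum_{w':\{w,w'\}\in\mathcal U}(h(w')-h(w))\le\mu_w(e^\lambda-1)h(w)\le8\lambda h(w).$$
Multiply by $f(w)^2/h(w)$ and sum over $w$. With $t=h(w')/h(w)$, the edge $\{w,w'\}$ contributes to the left-hand side the amount
$$\big(f(w)t^{1/2}-f(w')t^{-1/2}\big)^2-\big(f(w)-f(w')\big)^2 .$$
On $\gamma(y,z)$, the first square equals $(t^{1/2}-t^{-1/2})^2\ge(\log t)^2$. Therefore
$$\sum_{\{w,w'\}\in\gamma(y,z)}\big(\log h(w')-\log h(w)\big)^2\le\mathcal E(f)+8\lambda\sum_wf(w)^2,$$
and Cauchy–Schwarz completes the proof. ∎

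In both halves of Theorem 1.1 we will choose $s\in[1,n]$ and work at the scale $m=\lfloor(n/s)^{1/\beta}\rfloor$. Since $|x|n^{-1/\beta}=\Phi^{1-1/\beta}$, this scale satisfies
$$s\le\frac n{m^\beta}\le2^\beta s,\qquad \Phi^{1-1/\beta}s^{1/\beta}\le\frac{|x|}m\le2\Phi^{1-1/\beta}s^{1/\beta}.\tag{4.1}$$

### 4.1 Averaged heat kernel upper bound

**Proposition 4.2.** *If $m^\beta\le n$, then for all $x$,*
$$\mathbf Ep_n(0,x)\le Cm^{-2}\exp\big(n/m^\beta-c|x|/m\big).$$

*Proof.* Let $r=\varepsilon_0m^\kappa$ and $H(y)=4|B(y,r)|^{-1}+8r/n$. As $r/n\le m^{-2}$, (2.1) gives $\mathbf EH(y)^2\le Cm^{-4}$. By Cauchy–Schwarz and Lemma 4.1(a), for $j\ge n/2$,
$$p_j(y,z)\le\big(p_{2\lfloor j/2\rfloor}(y,y)\,p_{2\lceil j/2\rceil}(z,z)\big)^{1/2}\le H(y)+H(z).\tag{4.2}$$
Let $k=\lfloor\|x\|/(64m)\rfloor$. If $k=0$, then (4.2) is enough. Otherwise $\gamma(0,x)$ meets at least $16k$ cells. By (4.2) and Cauchy–Schwarz, the exceptional event of Proposition 2.3 contributes at most $Cm^{-2}e^{-k/2}$ to $\mathbf Ep_n(0,x)$.

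Off that event, let $z_1,\dots,z_{2k}$ be the vertices provided by the proposition, in their order along $\gamma(0,x)$. Set $z=z_k$, so that $H(z)\le Cm^{-2}$. With $\lambda=m^{-\beta}$, Lemma 4.1(b) bounds the Laplace transform of the passage time between consecutive $z_i$, in either direction, by $q:=\frac34+\frac14e^{-\varepsilon_0^3/2}<1$. The strong Markov property and Markov's inequality then give
$$P_0(\tau_z\le n/2)\vee P_x(\tau_z\le n/2)\le e^{\lambda n}q^{k-1}.$$
We finish by splitting at $z$, as in [BK, BCK21]. A trajectory from $0$ to $x$ of length $n$ visits $z$ in its first half or in its second half. Reversing time in the second case, and using (4.2),
$$\begin{aligned}p_n(0,x)&\le P_0(\tau_z\le n/2)\sup_{j\ge n/2}p_j(z,x)+P_x(\tau_z\le n/2)\sup_{j\ge n/2}p_j(z,0)\\&\le e^{\lambda n}q^{k-1}\big(H(0)+H(x)+Cm^{-2}\big).\end{aligned}$$
Taking expectations proves the result. ∎

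*Proof of the upper bound of Theorem 1.1.* We show that, for all $n\ge1$ and $x\in\mathbb Z^2$,
$$\mathbf Ep_n(0,x)\le Cn^{-2/\beta}e^{-c\Phi}.\tag{4.3}$$
We may assume $|x|\le n$, since otherwise $p_n(0,x)=0$. Then $\Phi\le n$. Take $s=1\vee a\Phi$, with $a\in(0,1)$. Proposition 4.2 and (4.1) give
$$\mathbf Ep_n(0,x)\le Cs^{2/\beta}n^{-2/\beta}\exp\big(2^\beta(1+a\Phi)-ca^{1/\beta}\Phi\big).$$
For small $a$ this implies (4.3). Applying (4.3) at times $n$ and $n+1$ gives the bound for $\tilde p_n$. ∎

### 4.2 Averaged heat kernel lower bound

The sequence $\tilde p_j(x,x)=\frac12p_{2\lceil j/2\rceil}(x,x)$ is non-increasing. The strong Markov property at $\tau_x$ therefore gives, for $n\ge1$,
$$\tilde p_n(0,x)\ge\tfrac12P_0(\tau_x\le n)\,p_{2n}(x,x).\tag{4.4}$$
We estimate the two factors separately.

**Proposition 4.3.** *There exists $A$ such that, if $N\in\mathbb N$, $N\ge1$, $\|x\|\le Nm$ and $n\ge ANm^\beta$, then*
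$$\mathbf E\tilde p_n(0,x)\ge n^{-2/\beta}e^{-CN}.$$

*Proof.* Choose $0=y_0,y_1,\dots,y_N=x$ with $\|y_i-y_{i-1}\|\le m$, and set
$$D=\bigcup_iQ(y_i,Lm),\qquad D'=\bigcup_iQ(y_i,2Lm).$$
Let $G$ be the event that $\mathcal U$ contains a path in $D$ from $0$ to $x$ of length at most $LNm^\kappa$. By Proposition 3.2, $\mathbf P(G)\ge q_0^N$.

The energy of a maximum of functions is at most the sum of their energies. So Proposition 2.4 gives $\mathbf E\operatorname{Cap}(D,D')\le C_1Nm^{-\kappa}$. Now $G$ is increasing and depends only on edges with both ends in $D$. The capacity is also increasing, and does not depend on those edges. Hence, by (NA),
$$\mathbf E\big(\operatorname{Cap}(D,D')\mid G\big)\le C_1Nm^{-\kappa}.$$
It follows that $G'=G\cap\{\operatorname{Cap}(D,D')\le2C_1Nm^{-\kappa}\}$ has probability at least $q_0^N/2$.

On $G'$, apply Lemma 4.1(c) with $\lambda=m^{-\beta}$ and with $f$ the minimiser for the capacity. Since $\lambda\sum f^2\le\lambda|D'|\le CNm^{-\kappa}$ and $d(0,x)\le LNm^\kappa$, we obtain $E_0e^{-\lambda\tau_x}\ge e^{-C_2N}$. Taking $A=C_2+1$, we have on $G'$ that
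$$P_0(\tau_x\le n)\ge E_0e^{-\lambda\tau_x}-e^{-\lambda n}\ge\tfrac12e^{-C_2N}.\tag{4.5}$$

The second factor in (4.4) requires no conditioning. Let $Q=Q(x,tn^{1/\beta})$ with $t\ge1$. Summing (4.3) gives $\mathbf EP_x(X_n\notin Q)\le Ce^{-ct}$. Take $t=C_3N$, with $C_3$ so large that $P_x(X_n\in Q)\ge1/2$ outside an event of probability $q_0^N/4$. Off that event, Cauchy–Schwarz gives
$$p_{2n}(x,x)\ge\sum_{y\in Q}p_n(x,y)^2\mu_y\ge\frac{P_x(X_n\in Q)^2}{4|Q|}\ge cN^{-2}n^{-2/\beta}.\tag{4.6}$$
Thus (4.5) and (4.6) hold together with probability at least $q_0^N/4$, and the result follows from (4.4). ∎

*Proof of the lower bound of Theorem 1.1.* Let $s=b(1+\Phi)$, where $b\ge1$ is a constant with $3b^{1/\beta}\le b/A$.

If $s\le n$, take $m$ as in (4.1) and $N=\lfloor|x|/m\rfloor+1$. Then
$$N\le3b^{1/\beta}(1+\Phi)\le s/A\le n/(Am^\beta),$$
and Proposition 4.3 gives the desired bound.

If $s>n$, fix a shortest lattice path from $0$ to $x$. It has at most $n$ edges, so by Wilson's algorithm it lies in $\mathcal U$ with probability at least $4^{-n}$. On this event $P_0(\tau_x\le n)\ge4^{-n}$, and we always have $p_{2n}(x,x)\ge4^{-2n-1}$. By (4.4), $\mathbf E\tilde p_n(0,x)\ge e^{-Cn}\ge e^{-Cb(1+\Phi)}$, which suffices. ∎

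## 5 Volume fluctuations

This section proves the three inequalities of Theorem 1.2. The use of a comb for large volumes and a spiral for small volumes comes from [BCK21, Section 4]. Our comb has fewer teeth, and our spiral lies in the dual tree.

*Proof that the limsup is positive.* For large $j$, and a small constant $a$, set
$$m=j!,\qquad J=\lfloor a(\log j)^{1/6}\rfloor,\qquad N=J^5,\qquad M=J^4m,$$
so that $M^\kappa=Nm^\kappa$. Let $\mathcal F_j$ be generated by $\mathcal U(Q(0,m))$. By (2.2), the event $S_j=\{Q(0,m)\subseteq B(0,Nm^\kappa)\}\in\mathcal F_j$ has probability tending to one.

Starting from $\mathcal U(Q(0,m))$, attach in turn the points $(im,0)$, $1\le i\le N$. Then, for $h=1,\dots,J$, attach the tooth $(hM,im)$, $1\le i\le N$. With conditional probability at least $c_0^{N(J+1)}$, every branch is as in Lemma 3.1. In that case branches of different teeth do not meet, since $M>6m$. So on $S_j$ the resulting tree $T$ lies in $B(0,(2K+1)Nm^\kappa)$.

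Now apply Lemma 3.1 at scale $M$. Given $T$, each point of $[0,Nm]^2$ is within intrinsic distance $KNm^\kappa$ of $T$ with probability at least $c_0$. Hence, with probability at least $c_0/2$, a proportion at least $c_0/2$ of these points are.

Let $r_j=(3K+1)Nm^\kappa$ and $G_j=\{|B(0,r_j)\cap[0,Nm]^2|\ge c_0N^2m^2/2\}$, which belongs to $\mathcal F_{j+1}$. For small $a$, we have shown that
$$\mathbf P(G_j\mid\mathcal F_j)\ge e^{-CJ^6}\mathbf 1_{S_j}\ge j^{-1}\mathbf 1_{S_j}.$$
The sum of the right-hand side diverges almost surely, because $(\log n)^{-1}\sum_{j\le n}j^{-1}\mathbf 1_{S_j}\to1$ in $L^1$. By the conditional Borel–Cantelli lemma, $G_j$ occurs infinitely often. On $G_j$, we have $V(r_j)r_j^{-d_f}\ge cJ^2\ge c(\log\log r_j)^{1/3}$. ∎

*Proof that the liminf is finite.* Let $m=j!$, $N=\lfloor a(\log j)^{1/2}\rfloor$ and $R=10Lm$. The planar dual of $\mathcal U$ is a UST of the dual lattice [BLPS, Section 12]. Let $G_j$ be the event that it contains a path $\eta$ that stays within distance $R/5$ of the spiral $\{R\theta e^{i\theta}:N\le\theta\le4N\}$ and joins dual vertices nearest to its two ends.

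By Proposition 3.2, $\mathbf P(G_j)\ge e^{-CN^2}\ge1/j$ if $a$ is small. For large $j$, these events are decreasing in $\mathcal U$ and depend on disjoint annuli. Applying (NA) to their complements shows that infinitely many occur, almost surely.

We claim that, on $G_j$, a path in $\mathcal U$ from $0$ to $\{|z|>3RN\}$ meets at least $cN^2$ of the $m$-cells. Write points as $R\rho e^{i\theta}$, and lift curves to the $(\rho,\theta)$-plane. For each integer $h$, a lift of $\eta$ crosses the strip $2N\le\rho\le3N$ inside the band $|\rho-\theta-2\pi h|\le1$. The given path has an arc that crosses this strip while staying within it. The arc is disjoint from $\eta$, so its lift cannot cross any of the bands. Thus $\rho-\theta$ varies by less than $9$ along it, and $\theta$ covers an interval of length $N-9$.

While the arc is within distance $1$ of a given cell, $\rho$ varies by at most $1$. So $\theta$ is then confined to an interval of length $10$, and also, modulo $2\pi$, to an interval of length $C/N$. Each cell therefore accounts for a set of angles of measure at most $C/N$, which proves the claim.

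Apply Proposition 2.3 with $k=\lfloor cN^2/16\rfloor$, and with $\varepsilon$ so small that $\varepsilon^k$ is summable in $j$. Almost surely, for large $j$, every path in $\mathcal U$ from $0$ that meets $16k$ cells has length greater than $r_j:=k\varepsilon m^\kappa$. On $G_j$ we then have $B(0,r_j)\subseteq\{|z|\le3RN\}$, and so
$$V(r_j)r_j^{-d_f}\le CN^{-6/5}\le C(\log\log r_j)^{-3/5}.\qquad∎$$

For the last inequality we must rule out long paths confined to a few cells. Call $z$ an *$m$-trunk vertex* if it lies on a self-avoiding path of $\mathcal U$ whose two ends are at $\ell_\infty$ distance at least $m$ from $z$. Let $Y_m(y)$ be $m^{-\kappa}$ times the number of $m$-trunk vertices in $Q(y,2m)$. This is an increasing function of the edges in $Q(y,3m)$.

**Lemma 5.1.** *We have $\mathbf Ee^{4Y_m(0)}\le C$ for all $m$ that are powers of two.*

*Proof.* In the setting of Proposition 2.4, both arms of an $m$-trunk vertex in $Q(0,m)$ have more than $5\rho$ steps. By $(*)$, such a vertex is an end of an edge of $\Gamma$. Since $\mathbf E|\Gamma|\le Cm^\kappa$, translation invariance gives $\mathbf EY_m\le C$.

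Next we derive a Rosenthal-type inequality. Let $p\ge2$, and let $S=\sum_yY(y)$ be a sum of such variables, at one scale, over finitely many centres of one class. Considering whether or not $Y(y)\le S/p$, we have
$$S^{p-1}\le e(S-Y(y))^{p-1}+(pY(y))^{p-1}.$$
Multiplying by $Y(y)$, summing, and using (NA) gives $\mathbf ES^p\le e\,\mathbf ES\,\mathbf ES^{p-1}+p^{p-1}\sum_y\mathbf EY(y)^p$. Hence
$$\|S\|_{L^p}\le2e\,\mathbf ES+p\Big(\sum_y\mathbf EY(y)^p\Big)^{1/p}.$$

Let $p$ be a power of two. If $m<p$, then trivially $Y_m\le25p^{3/4}$. If $m\ge p$, then $Y_m(0)\le p^{-\kappa}\sum_yY_{m/p}(y)$, where the sum is over the $(p+1)^2$ centres of $(m/p)$-cells in $Q(0,2m)$. Splitting these into four classes gives
$$\|Y_m\|_{L^p}\le Cp^{3/4}+Cp^{-1/4}\|Y_{m/p}\|_{L^p}.$$
For large $p$, induction on $m$ yields $\|Y_m\|_{L^p}\le C'p^{3/4}$, and the lemma follows. ∎

*Proof that the liminf is positive.* Let $m=2^j$, and let $\gamma$ be the path in $\mathcal U$ from $0$ to infinity. By Hölder's inequality, (NA) and Lemma 5.1, $\mathbf E\exp\sum_yY_m(y)\le C^n$ for any $n$ distinct centres. So, outside an event of probability $e^{-n}$, every connected set of $n$ cells containing the cell of the origin has at most $Cnm^\kappa$ $m$-trunk vertices.

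Each $z\ne0$ on $\gamma$ is a $\|z\|$-trunk vertex. Thus all vertices of $\gamma$ with $\|z\|\ge m$ are $m$-trunk vertices, and the others number at most $1+\sum_{i<j}2^{i\kappa}Y_{2^i}(0)$. As $\sum_{i<j}2^{i\kappa}\le m^\kappa$, convexity and Lemma 5.1 show that this number is at most $nm^\kappa$ outside an event of probability $Ce^{-n}$.

Therefore, with probability at least $1-Ce^{-n}$, the path $\gamma$ meets $n$ cells within its first $Cnm^\kappa$ steps. Taking $n=16k$ and applying Proposition 2.3, we obtain
$$\mathbf P\big(V(C_4km^\kappa)<\varepsilon_0^2km^2\big)\le Ce^{-k}.$$
Set $k=\lceil2\log j\rceil$ and $r_j=C_4km^\kappa$. By the Borel–Cantelli lemma, almost surely $V(r_j)\ge cr_j^{d_f}(\log\log r_j)^{-3/5}$ for all large $j$. Since $V$ is increasing and $r_{j+1}/r_j$ is bounded, this bound extends to all large $r$. ∎
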